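\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ent}{\mathsf{H}}
\allowdisplaybreaks

\title{Balanced kernel regression and the optimum choice of the semi-metric
in infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regression estimates obtained by estimating the conditional distribution of the response and plugging it into the parameter of interest. The covariate lies in an arbitrary separable Banach space, and its law has an $L_p$ density with respect to a Gaussian measure. We bound the optimum integrated mean square error over all such estimates, from above and from below, by a distortion function of the Gaussian measure. The bounds match under a doubling condition satisfied by the standard examples, and the optimum rate is often faster than the one given by the small ball probability. It is attained by a kernel estimate with doubly stochastic weights, which selects its semi-metric and bandwidth from the data without knowing the covariate law. The same construction is consistent in every complete separable metric space, for every joint distribution and every integrable Banach valued response.
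\\

\textit{Keywords:} Adaptive estimate, Doubly stochastic matrix, Gaussian process, Kolmogorov width, Minimax rate, Semi-metric, Small ball probability, Universal consistency
\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ whose covariate $X$ takes values in a complete separable metric space. Let $\Theta(x)$ be a parameter of the conditional distribution $\mu(\cdot\,|\,x)$ of $Y$ given $X=x$. Kernel regression estimates $\mu(\cdot\,|\,x)$ by a weighted empirical measure, and obtains every parameter from this one estimate. For Euclidean covariates the method is well understood. Stone (1977) gave conditions on the weights which ensure consistency under every joint distribution. Stone (1982) found the optimum global convergence rates, and kernel estimates attain them for H\"older exponents $\beta\le1$.

For functional covariates, the theory has been built on the small ball probability $\phi(x,h)=\mathbb P[d(x,X)\le h]$. Chowdhury and Chaudhuri (2020) proved, for a wide class of parameters and covariates, that the best bandwidth gives the pointwise rate $r_n^\beta$, where $r_n$ is the radius at which $-\log\phi$ is of order $\log n$. Related pointwise bounds are in Mas (2012) and Chagny and Roche (2016). Meister (2016) obtained integrated rates for the least favorable covariate law on a set of given metric entropy. These results do not tell us how small the integrated error can be for a given covariate law, when the distance used in the kernel is also free. The choice of this semi-metric was left as an open question by Ferraty and Vieu (2006). Selection procedures were proposed by Shang (2020) and Selk and Gertheiss (2021), but we know of none that is proved optimal among all semi-metrics.

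Consistency is also a problem in infinite dimensions. Averages over small balls may converge to the wrong limit even for a Gaussian covariate (Preiss et al., 2021), and nearest neighbor estimates may be inconsistent (C\'erou and Guyader, 2006). Gy\"orfi et al.\ (2026) study the cause, which is that a selected neighbor need not be distributed like $X$. Universally consistent rules based on Voronoi partitions were found by Hanneke et al.\ (2021) and Gy\"orfi and Weiss (2021).

Integrated errors for a given covariate law have recently been studied by series methods. Following Adcock et al.\ (2024, 2025), Liu (2026) determined the minimax rate for a single Lipschitz regression function on a Hilbert space, when the covariate has a known product law with variances of order $j^{-\tau}$. For a real response, a Hermite series attains the mean square error $(\log n)^{-\tau-1}$. This estimate does not come from a probability measure on the response space. The result also leaves aside other norms and unknown covariate laws.

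In this paper we find the optimum rate over \emph{all} estimates of $\mu(\cdot\,|\,x)$ by a probability measure, judged by the worst H\"older parameter that is plugged in. This class contains kernel estimates with any semi-metric, as well as nearest neighbor and partitioning estimates. The covariate may be any infinite dimensional Gaussian element of any separable Banach space, or have an $L_p$ density with respect to one. The rate is governed by the error in predicting the worst linear functional of $X$ from about $\log n$ linear measurements. We construct one kernel estimate which attains it for all these covariates and which is universally consistent. For Brownian motion in $L_2[0,1]$ and $\beta=1$, the optimum mean square error is $(\log n)^{-2}$, whereas $r_n^2$ is of order $(\log n)^{-1}$. Under the supremum norm the optimum is $(\log n)^{-1}$, and no semi-metric improves on the small ball rate.

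Section \ref{sec:est} describes the estimate. Section \ref{sec:bv} gives its bias--variance decomposition and consistency, and introduces the distortion function. The upper and lower bounds and the examples are in Section \ref{sec:rate}. Section \ref{sec:rem} discusses the scope of the results, and Section \ref{sec:proofs} contains the proofs.

\section{Balanced kernel estimates}\label{sec:est}

Let $(\cC,d)$ be the covariate space, $\mathcal R$ the measurable space of responses, and $P$ the law of $X$. We consider parameters $\Theta(x)=\E[\Psi(Y)\,|\,X=x]$, where $\Psi$ takes values in a separable Banach space. Errors are measured at a point $X_0$ with law $P$, independent of the sample.

The estimate is specified by a family $\mathcal D$ of semi-metrics on $\cC$ and a number $\eta$. We make the following assumptions.
\begin{enumerate}[label=A(\roman*)]
\item\label{A1} The function $\bar\delta=\sup_{\delta\in\mathcal D}\delta$ is finite, continuous and positive off the diagonal, and $\E\bar\delta^2(X_0,X_1)<\infty$.
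\item\label{A2} $0<\eta\le1/4$ is fixed, $n\ge2$, $k_n=n^{\eta}$ and $R_n=(1-2\eta)\log n$.
\end{enumerate}

\begin{example}[\textbf{Metric spaces}]\label{ex:metric}
Let $\mathcal D$ consist of the single metric $\min\{1,d\}$. Then \ref{A1} holds for every $P$.
\end{example}

\begin{example}[\textbf{Banach spaces}]\label{ex:banach}
Let $\cC$ be a separable Banach space and $T$ the unit ball of its dual $\cC^*$. Let $\mathcal D$ consist of the semi-metrics $|\xi(x-y)|$, $\xi\in T$. Then $\bar\delta(x,y)=\|x-y\|$, and \ref{A1} holds when $\E\|X\|^2<\infty$.
\end{example}

We treat $X_0,X_1,\ldots,X_n$ alike. Let $\mathcal W_n$ be the set of symmetric matrices $W=(W_{ij})_{0\le i,j\le n}$ with zero diagonal, unit row sums and entries in $[0,1/k_n]$. It contains the matrix $W^\circ$ whose off-diagonal entries are $1/n$. Define
\[
D(W)=\sup_{\delta\in\mathcal D}\frac1{n+1}\sum_{i\ne j}W_{ij}\,\delta^2(X_i,X_j),\qquad
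I(W)=\frac1{n+1}\sum_{i\ne j}W_{ij}\log(nW_{ij}).
\]
The convex function $D$ measures how far the weights reach. The strictly convex function $I\ge0$ measures how concentrated they are. The bandwidth $\hat h$ is given by
\begin{equation}\label{eq:h}
\hat h^2=\inf\Big\{\frac{D(W)}{R_n-I(W)}:\ W\in\mathcal W_n,\ I(W)<R_n\Big\}.
\end{equation}
Let $\widehat W$ minimize $I$ among the matrices $W\in\mathcal W_n$ such that
\begin{equation}\label{eq:W}
I(W)\le R_n,\qquad D(W)\le \hat h^2\,(R_n-I(W)).
\end{equation}
These matrices form a nonempty compact convex set. So $\widehat W$ is unique, and permuting $X_0,\ldots,X_n$ permutes its rows and columns. The \emph{balanced kernel estimates} are
\[
\hat\mu_n(\cdot\,|\,X_0)=\sum_{i=1}^n\widehat W_{0i}\,\mathbb I(Y_i\in\cdot),\qquad
\widehat\Theta_n(X_0)=\sum_{i=1}^n\widehat W_{0i}\Psi(Y_i).
\]

The name is explained by the following form of the weights, which is not used in the proofs. When $\hat h>0$, the matrix $\widehat W$ minimizes $D+\hat h^2I$ over $\mathcal W_n$. The minimax theorem and Lagrange multipliers then give
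\[
\widehat W_{ij}=\min\big\{1/k_n,\ v_iv_j\exp\big(-\hat\delta^2(X_i,X_j)/\hat h^2\big)\big\},\qquad i\ne j .
\]
Here the $v_i$ are positive, and on the sample $\hat\delta^2$ lies in the closed convex hull of $\{\delta^2:\delta\in\mathcal D\}$. In Example \ref{ex:banach}, the selected semi-metric $\hat\delta$ therefore comes from an inner product, whatever the norm of $\cC$. Apart from the truncation, the Nadaraya--Watson weights would correspond to $v_1=\cdots=v_n$. The factors $v_i$ make all observations equally used as neighbors.

Doubly stochastic scaling goes back to Sinkhorn (1964), and it has been applied to smoothing filters and affinity matrices (Milanfar, 2013; Landa et al., 2021). The information constraint appears in Cuturi (2013), and transport costs maximized over directions in Paty and Cuturi (2019). Blanchard (2022) obtained universal consistency in online learning by limiting how often a point serves as a neighbor.

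\section{Bias-variance decomposition}\label{sec:bv}

By a \emph{coupling} we mean a symmetric probability measure $Q$ on $\cC\times\cC$ with marginals $P$. Write $Q(g)=\int g\,dQ$, let $\KL$ denote the Kullback--Leibler divergence, and put
\[
D(Q)=\sup_{\delta\in\mathcal D}Q(\delta^2),\qquad I(Q)=\KL(Q\,|\,P\otimes P).
\]
For a function $f$ on $\cC$, let $\Delta f(x,y)=f(x)-f(y)$.

Define $\bar Q_n$ by $\bar Q_n(g)=\E\sum_i\widehat W_{0i}\,g(X_0,X_i)$. This is the joint law of $X_0$ and a neighbor drawn according to the weights. By exchangeability, it has the symmetric density $\E[n\widehat W_{01}\,|\,X_0,X_1]$ with respect to $P\otimes P$. Hence it is a coupling, and the neighbor has exactly the law $P$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
D(\bar Q_n)\le\E D(\widehat W),\qquad I(\bar Q_n)\le \E I(\widehat W)\le R_n .
\end{equation}

Let $\Psi(Y)$ be real and square integrable. We have
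\[
\widehat\Theta_n(X_0)-\Theta(X_0)=\sum_i\widehat W_{0i}\,[\Theta(X_i)-\Theta(X_0)]+\sum_i\widehat W_{0i}\,[\Psi(Y_i)-\Theta(X_i)].
\]
Given the covariates, the terms of the second sum are independent and centered. Use Jensen's inequality in the first sum and $\widehat W_{0i}^2\le\widehat W_{0i}/k_n$ in the second. This yields
\begin{equation}\label{eq:bv}
\E\big[\widehat\Theta_n(X_0)-\Theta(X_0)\big]^2\le \bar Q_n\big((\Delta\Theta)^2\big)+k_n^{-1}\,\E[\Psi(Y)-\Theta(X)]^2 .
\end{equation}

\subsection{Universal consistency}

The first theorem needs no continuity of $\Theta$, no differentiation property of $P$, and no type condition on the range of $\Psi$. With Example \ref{ex:metric}, it applies to every covariate law.

\begin{theorem}\label{thm:cons}
Assume \ref{A1} and \ref{A2}. Let $\Psi$ take values in a separable Banach space, with $\E\|\Psi(Y)\|^p<\infty$ for some $1\le p<\infty$. Then $\E\|\widehat\Theta_n(X_0)-\Theta(X_0)\|^p\to0$ as $n\to\infty$.
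\end{theorem}

\subsection{The distortion function}

For the convergence rates, we assume the following.
\begin{enumerate}[label=B(\roman*)]
\item\label{B1} $\cC$ and $\mathcal D$ are as in Example \ref{ex:banach}, and $\gamma$ is a centered Gaussian measure on $\cC$ that is not concentrated on a finite dimensional subspace.
\item\label{B2} $P$ has a density $w$ with respect to $\gamma$, and $w\in L_p(\gamma)$ for some $p>1$.
\end{enumerate}
Put $\kappa=\KL(P\,|\,\gamma)$, which is finite. The density need not be continuous or positive. Thus \ref{B2} covers a Gaussian process conditioned on any event of positive probability. By Girsanov's theorem, it also covers Brownian motion with any bounded adapted drift. The estimate uses neither $\gamma$ nor $w$.

Let $\cH$ be the closure of $\cC^*$ in $L_2(\gamma)$, with inner product $\langle\cdot,\cdot\rangle$ and distance $\dist$. Let $\mathcal S$ be the set of self-adjoint operators $S$ on $\cH$ such that $0\prec S\preceq\Id$ and $\Id-S$ has finite rank. For $R\ge0$, define the \emph{distortion function}
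\begin{equation}\label{eq:theta}
\theta(R)=\inf\Big\{\sup_{\xi\in T}\langle S\xi,\xi\rangle:\ S\in\mathcal S,\ -\tfrac12\log\det S\le R\Big\}.
\end{equation}
To interpret it, suppose that we observe finitely many linear functionals of $X\sim\gamma$ with Gaussian errors. The conditional variance of $\xi(X)$ is then $\langle S\xi,\xi\rangle$ for some $S\in\mathcal S$, and the observations carry the information $-\frac12\log\det S$ about $X$. So $\theta(R)$ is the prediction error for the worst functional in $T$, when the information $R$ is spent in the best way.

The function $\theta$ can be computed from the Kolmogorov widths
\[
a_m=\inf_{F\subset\cH,\ \dim F\le m}\ \sup_{\xi\in T}\dist(\xi,F),\qquad m\ge0 .
\]
We write $\asymp$ when a ratio is bounded and bounded away from zero.

\begin{proposition}\label{prop:theta}
Assume \ref{B1}.
\begin{enumerate}[label=(\alph*)]
\item $\theta(R)\le e^{2s}\theta(R+s)$ for all $R,s\ge0$.
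\item $\theta$ is positive, and $R^{-1}\log\theta(R)\to0$ as $R\to\infty$.
\item If $\sup_m a_m/a_{2m}<\infty$, then $\theta(R)\asymp a_{\lceil R\rceil}^2$ as $R\to\infty$.
\end{enumerate}
\end{proposition}

\section{Convergence rate}\label{sec:rate}

Fix $0<\beta\le1$. Let $\mathcal F_\beta$ be the class of pairs consisting of a law of $(X,Y)$ with $X\sim P$ and a real measurable function $\Psi$, such that
\[
|\Theta(x)-\Theta(y)|\le\|x-y\|^\beta\ \text{ for all }x,y,\qquad \E[\Psi(Y)-\Theta(X)]^2\le1 .
\]
An \emph{estimate of the conditional distribution} is any probability measure $\mu_n(\cdot\,|\,x)$ on $\mathcal R$ that depends measurably on $x$ and the sample. It may use the responses in any way, and it may depend on $P$ and $\beta$. It does not depend on $\Psi$. Its risk is
\[
\mathcal E(\mu_n)=\sup_{\mathcal F_\beta}\ \E\Big[\int\Psi(y)\,\mu_n(dy\,|\,X_0)-\Theta(X_0)\Big]^2,
\]
where an undefined integral counts as an infinite error.

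\begin{theorem}\label{thm:up}
Assume \ref{A2}, \ref{B1} and \ref{B2}. There is a constant $C_0$, depending only on $\kappa$ and $\eta$, such that the balanced kernel estimate satisfies
\[
\mathcal E(\hat\mu_n)\le C_0\,\theta\big((1-3\eta)\log n\big)^\beta
\]
for all sufficiently large $n$.
\end{theorem}

The criterion \eqref{eq:h} involves only linear functionals, but the theorem controls every H\"older function. The reason is that $\bar Q_n$ stays within a bounded Kullback--Leibler divergence of a Gaussian measure on $\cC\times\cC$. Under that measure, a $1$-Lipschitz function varies between neighbors no more than the worst linear functional does, up to a constant. This variation can be much smaller than the distance between the neighbors, which is the quantity that a small ball analysis uses.

\subsection{Lower bound on the convergence rate}

The lower bound holds at every sample size and needs no regularity of $\gamma$.

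\begin{theorem}\label{thm:low}
Assume \ref{B1} and \ref{B2}. Let $\mathcal R$ be an uncountable standard Borel space, such as $\mathbb R$. For every $n\ge1$, every estimate $\mu_n$ of the conditional distribution satisfies
\[
\mathcal E(\mu_n)\ge e^{-23-2\kappa}\,\theta(\log n)^\beta .
\]
\end{theorem}

Theorems \ref{thm:up} and \ref{thm:low} and Proposition \ref{prop:theta}(c) give the optimum rate.

\begin{corollary}\label{cor}
Under the assumptions of the two theorems, if $\sup_m a_m/a_{2m}<\infty$, then
\[
\inf_{\mu_n}\mathcal E(\mu_n)\ \asymp\ \mathcal E(\hat\mu_n)\ \asymp\ \theta(\log n)^\beta\ \asymp\ a_{\lceil\log n\rceil}^{2\beta}.
\]
\end{corollary}

The upper bound applies to conditional distribution functions and conditional moments, and coordinatewise to $\Psi$ with values in $\mathbb R^q$. It gives the corresponding rate in probability for locally Lipschitz functions of finitely many conditional means, such as the conditional variance and correlation.

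\subsection{Rates for specific covariates}

If $\cC$ is a Hilbert space and $\gamma$ has covariance eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, then $a_m^2=\lambda_{m+1}$. In general, $a_m$ is the Gelfand width in $\cC$ of the unit ball of the Cameron--Martin space. For the Sobolev space $W_2^s$ on $[0,1]^q$ with $s>q/2$, this width in $L_p$ is of order $m^{-s/q+(1/2-1/p)_+}$ (Pinkus, 1985; Vyb\'iral, 2008). For fractional Brownian motion with Hurst index $H$, we have $s=H+q/2$.

The Brownian sheet on $[0,1]^q$ has $L_2$ eigenvalues $\lambda_j\asymp j^{-2}(\log j)^{2q-2}$ and uniformly bounded eigenfunctions. Under the supremum norm, truncating its Karhunen--Lo\`eve expansion gives $a_m^2\le 2^q\sum_{j>m}\lambda_j$. Averaging over point evaluations gives $a_m^2\ge\sum_{j>m}\lambda_j$.

The table lists the resulting orders, with $\ell=\log n$. The mean square errors are their $\beta$th powers. The small ball rates follow from the estimates collected in Li and Shao (2001) and Chowdhury and Chaudhuri (2020).

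\begin{center}\small
\begin{tabular}{lll}
\hline
Covariate and norm & Small ball rate $r_n^2$ & Optimum $\theta(\log n)$\\
\hline
Hilbert space, $\lambda_j\asymp j^{-\tau}$ & $\ell^{1-\tau}$ & $\ell^{-\tau}$\\
Brownian motion, $L_p$, $1\le p\le2$ & $\ell^{-1}$ & $\ell^{-2}$\\
Brownian motion, $L_p$, $2\le p\le\infty$ & $\ell^{-1}$ & $\ell^{-1-2/p}$\\
Fractional Brownian motion on $[0,1]^q$, $L_\infty$ & $\ell^{-2H/q}$ & $\ell^{-2H/q}$\\
Brownian sheet on $[0,1]^q$, $L_2$ & $\ell^{-1}(\log\ell)^{2q-2}$ & $\ell^{-2}(\log\ell)^{2q-2}$\\
Brownian sheet on $[0,1]^2$, $L_\infty$ & $\ell^{-1}(\log\ell)^3$ & $\ell^{-1}(\log\ell)^2$\\
\hline
\end{tabular}
\end{center}

\subsection{Signed weights and infinite dimensional parameters}

Stone (1977) also allowed negative weights with a bounded absolute sum. Such weights do not improve the rate, even for linear regression functions.

\begin{theorem}\label{thm:signed}
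Assume \ref{B1} and $P=\gamma$. Let $W_1,\ldots,W_n$ be real measurable functions of $X_0,\ldots,X_n$ with $\sum_i|W_i|\le A$, and put $m=\lceil8A^2\log(2n)\rceil$. There is a subspace $F\subset\cH$ with $\dim F\le m$ such that
\[
\E\Big[\xi(X_0)-\sum_iW_i\,\xi(X_i)\Big]^2\ge\tfrac14\dist^2(\xi,F)\qquad\text{for all }\xi\in\cC^* .
\]
\end{theorem}

The supremum over $T$ is at least $a_m^2/4$, which is the rate in Corollary \ref{cor} for $\beta=1$. Next, let $\cC$ be a Hilbert space and $\Theta(x)=x$. Summing over an orthonormal basis gives the lower bound $\frac14\sum_{j>m}\lambda_j$, which is of order $r_n^2$ when $\lambda_j\asymp j^{-\tau}$. So the rate of Chowdhury and Chaudhuri (2020) cannot be improved by such weights for this infinite dimensional parameter, although it is improved for all finite dimensional Lipschitz parameters.

\section{Concluding remarks}\label{sec:rem}

Doubly stochastic weights give the selected neighbor the law of the covariate. This makes kernel regression universally consistent. Together with the choice \eqref{eq:h} of the semi-metric and the bandwidth, it also gives the optimum rate, with adaptation to $\gamma$, $w$ and $\beta$.

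Optimality here refers to the integrated error of one estimate of the conditional distribution, used for all parameters. It does not conflict with the known pointwise lower bounds. Nor does it cover procedures designed for one given $\Psi$, except those in Theorem \ref{thm:signed}. Indeed, comparing the first row of the table with Liu (2026) shows that, for $\beta=1$, estimating the conditional distribution by a probability measure costs exactly a factor $\log n$ over estimating one conditional mean.

When the widths decay faster than every power, Theorems \ref{thm:up} and \ref{thm:low} remain valid, but they need not match up to a constant, because the first has $n^{1-3\eta}$ in place of $n$. Finally, the estimate requires an optimization over matrices at each evaluation point. We have not investigated faster implementations.

\section{Proofs and mathematical details}\label{sec:proofs}

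Under \ref{B1} and \ref{B2}, H\"older's inequality and Fernique's theorem show that $\|X\|$ and every element of $\cH$ have all moments under $P$. The ball $T$ is weak$^*$ sequentially compact. By dominated convergence, it is therefore compact in $L_2(\gamma)$ and in $L_2(P)$.

The letters $c$ and $C$ denote positive constants which may depend on $\gamma$, $w$ and $\eta$, and may change from line to line. We often use the entropy inequality
\begin{equation}\label{eq:DV}
Q(g)\le\KL(Q\,|\,\Gamma)+\log\Gamma(e^g),
\end{equation}
valid for probability measures $Q,\Gamma$ and $g\in L_1(Q)$. Put $M=n/k_n$. Let $\mathcal Q_n$ be the convex set of couplings whose density with respect to $P\otimes P$ is at most $M$. The lemmas are stated and proved in Subsections \ref{sub:low} and \ref{sub:up}.

\subsection{Properties of the distortion function}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
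(a) Given $S\in\mathcal S$, replace each eigenvalue $\lambda$ by $\min\{1,e^{2s}\lambda\}$. The new operator $S'\in\mathcal S$ satisfies $S'\preceq e^{2s}S$ and $\det S'\ge\min\{1,e^{2s}\det S\}$.

(b) For every $m$, there are orthonormal $e_1,\ldots,e_m\in\cH$ and $c_m>0$ with $c_me_j\in T$. Jensen's inequality and $\log S\preceq0$ give $\prod_j\langle Se_j,e_j\rangle\ge\det S$. Hence $c_m^2e^{-2R/m}\le\theta(R)\le\theta(0)$ for every $m$.

(c) An operator admissible in \eqref{eq:theta} has at most $3R$ eigenvalues below $1/2$. If $F$ is the span of their eigenvectors, then $\langle S\xi,\xi\rangle\ge\frac12\dist^2(\xi,F)$. So $\theta(R)\ge a^2_{\lceil3R\rceil}/2$.

Conversely, put $b_{-1}=a_0$ and $b_l=a_{2^l}$. Choose subspaces $\{0\}=F_{-1}\subset F_0\subset\cdots\subset F_L$ with $\dim F_l\le2^{l+1}$ and $\sup_T\dist(\xi,F_l)\le2b_l$. Let $S$ be multiplication by $2^{l-L}b_L^2/b_{l-1}^2$ on $F_l\ominus F_{l-1}$, and the identity on $F_L^\perp$. For $\xi\in T$,
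\[
\langle S\xi,\xi\rangle\le4b_L^2\sum_{l=0}^L2^{l-L}+4b_L^2\le12b_L^2 .
\]
The doubling condition gives $-\log\det S\le C\sum_{l\le L}2^l(L-l+1)\le C2^L$. Thus $\theta(C2^L)\le12a_{2^L}^2$. Another use of the doubling condition proves (c).
\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
We first show that $D(\bar Q_n)\to0$. Fix $x_*\in\cC$ and $\epsilon>0$. There is a finite Borel partition $A_0,\ldots,A_m$ such that $\bar\delta^2\le\epsilon$ on $A_l\times A_l$ for $l\ge1$, and $\E[\bar\delta^2(X,x_*);X\in A_0]\le\epsilon$. Discard the cells of probability zero. Let $N_l$ count the points $X_0,\ldots,X_n$ in $A_l$. The event $G_n$ that $N_l-1\ge nP(A_l)/2$ for all $l$ has probability tending to one.

On $G_n$, put $W_{ij}=1/(N_l-1)$ when $i\ne j$ and $X_i,X_j\in A_l$, and $W_{ij}=0$ otherwise. Off $G_n$, put $W=W^\circ$. In both cases $nW_{ij}\le2/\min_lP(A_l)$. So $W\in\mathcal W_n$ and $I(W)\le R_n/2$ for large $n$. By \eqref{eq:h} and \eqref{eq:W}, $D(\widehat W)\le2D(W)$. Moreover,
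\[
\E D(W)\le\sum_l\frac2{P(A_l)}\int_{A_l\times A_l}\bar\delta^2\,d(P\otimes P)+\E[\bar\delta^2(X_0,X_1);G_n^c]\le10\epsilon+o(1).
\]
With \eqref{eq:jensen}, this gives $D(\bar Q_n)\to0$.

The sequence $\bar Q_n$ is tight, since its marginals are fixed. Each $\delta\in\mathcal D$ is continuous, so it vanishes on the support of any weak limit point. By \ref{A1}, that support lies in the diagonal. Therefore $\bar Q_n((\Delta f)^2)\to0$ for bounded continuous $f$. This extends to all $f\in L_2(P)$, because $\bar Q_n((\Delta f)^2)\le4P(f^2)$.

Now \eqref{eq:bv} proves the theorem when $\Psi$ is an indicator, first for $p=2$ and then, by boundedness, for all $p$. By linearity it holds for simple $\Psi$. Since the second marginal of $\bar Q_n$ is $P$, Jensen's inequality gives $\E\|\widehat\Theta_n(X_0)\|^p\le\E\|\Psi(Y)\|^p$. The same bound holds for $\Theta(X_0)$. Approximation by simple functions completes the proof.
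\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $n$ be large. Write $R=R_n$, $\bar Q=\bar Q_n$ and $\theta_n=\theta((1-3\eta)\log n)$. The population version of $\hat h^2$ is
\[
t=\inf\Big\{\frac{D(Q)}{R-I(Q)}:\ Q\in\mathcal Q_n,\ I(Q)<R\Big\}.
\]

\emph{Step 1: the size of $t$.} Let $(X,Z)$ have law $Q$, a coupling with $I(Q)\le R$. For $\xi\in T$, the conditional entropy of $\xi(X)$ given $Z$ is at most $\frac12\log(2\pi eD(Q))$. Lemma \ref{lem:entropy} and Proposition \ref{prop:theta}(b) give
\begin{equation}\label{eq:slow}
D(Q)\ge\theta(R+\kappa)/e\ge n^{-o(1)},\qquad\text{and hence}\qquad t\ge n^{-o(1)} .
\end{equation}
So terms of order $n^{-c}$ are negligible compared with $t/R$, and also with $\theta_n$.

Take $S\in\mathcal S$ with $-\frac12\log\det S\le(1-3\eta)\log n$ and $\sup_T\langle S\xi,\xi\rangle\le2\theta_n$. Write its eigenvalues below one as $1-\rho_j^2$, with eigenvectors $g_j$. Let $\Gamma$ be the Mehler measure \eqref{eq:mehler} with these parameters. Then $J(\Gamma)\le(1-3\eta)\log n$, and $D(\Gamma)\le4\theta_n$ by \eqref{eq:DGamma}. Let $Q_\Gamma$ and $Q\in\mathcal Q_n$ be given by Lemma \ref{lem:transfer}. Lemma \ref{lem:mehler}(b), applied to each $\xi\in T$, gives $D(Q_\Gamma)\le40(2\kappa+1)\theta_n$. Hence $D(Q)\le41(2\kappa+1)\theta_n$ and $R-I(Q)\ge\frac\eta2\log n$. It follows that
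\begin{equation}\label{eq:tR}
tR\le82(2\kappa+1)\,\theta_n/\eta .
\end{equation}

\emph{Step 2: $\bar Q$ nearly solves the population problem.} Choose $Q\in\mathcal Q_n$ with $I(Q)<R$ and $D(Q)\le t(1+\frac1{4R})(R-I(Q))$. By \eqref{eq:slow} and \eqref{eq:tR}, both $D(Q)$ and $R-I(Q)$ are at least $n^{-o(1)}$. Apply Lemma \ref{lem:sample} and Markov's inequality. With probability at least $1-Cn^{-c}$, some $W\in\mathcal W_n$ satisfies $D(W)\le D(Q)+n^{-c}$ and $I(W)\le I(Q)+n^{-c}$. On this event $\hat h^2\le t(1+\frac1{2R})$. Always $\hat h^2\le D(W^\circ)/R$, which has a bounded second moment. Therefore
\[
\E(\hat h^2-t)_+\le t/(2R)+Cn^{-c}\le t/R .
\]
By \eqref{eq:W}, $D(\widehat W)+tI(\widehat W)\le tR+R(\hat h^2-t)_+$. Taking expectations and using \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:near}
D(\bar Q)+tI(\bar Q)\le t(R+1).
\end{equation}

\emph{Step 3: reduction to one quadratic cost.} By the definition of $t$, every $Q\in\mathcal Q_n$ satisfies $D(Q)+tI(Q)\ge tR$. Since $T$ is compact in $L_2(P)$, there is a finite set $T_0\subset T$ with $\max_{T_0}Q((\Delta\xi)^2)\ge D(Q)-t$ for all couplings $Q$.

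Consider the vectors $u\in\mathbb R^{T_0}$ for which some $Q\in\mathcal Q_n$ satisfies $u_\xi\ge Q((\Delta\xi)^2)+tI(Q)$ for all $\xi\in T_0$. They form a convex set, which does not meet the open convex set $\{\max_\xi u_\xi<t(R-1)\}$. A separating hyperplane gives a probability vector $(\nu_\xi)$ such that, with $\chi=\sum_{T_0}\nu_\xi(\Delta\xi)^2$, we have $Q(\chi)+tI(Q)\ge t(R-1)$ on $\mathcal Q_n$. Since $\bar Q(\chi)\le D(\bar Q)$, \eqref{eq:near} yields
\begin{equation}\label{eq:compare}
\bar Q(\chi)+tI(\bar Q)\le Q(\chi)+tI(Q)+2t\qquad\text{for all }Q\in\mathcal Q_n .
\end{equation}

\emph{Step 4: $\bar Q$ is close to a Gaussian measure.} Diagonalize $\sum\nu_\xi\,\xi\otimes\xi$ in $\cH$. Then $\chi=\sum_jb_j(\Delta g_j)^2$ almost everywhere, with finitely many orthonormal $g_j$ and $b_j>0$. For $s>0$, let $\Gamma_s$ be the Mehler measure with $\rho_j/(1-\rho_j^2)=2b_j/s$. By \eqref{eq:mehler}, the logarithm of its density has the form $f_s(x)+f_s(y)-\chi(x,y)/s$. So \eqref{eq:KLid} shows that, for couplings $Q$ with $I(Q)<\infty$,
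\begin{equation}\label{eq:pyth}
\KL(Q\,|\,\Gamma_s)=I(Q)+Q(\chi)/s+\text{a term not depending on }Q .
\end{equation}
This is the identity underlying information projections (Csisz\'ar, 1975).

The function $J(\Gamma_s)$ is continuous in $s$ and decreases to zero. Let $s$ be the smallest number in $[t,\infty)$ with $J(\Gamma_s)\le(1-\frac32\eta)\log n$, and put $\Gamma=\Gamma_s$. Lemma \ref{lem:transfer}, \eqref{eq:compare} and \eqref{eq:slow} give
\[
\bar Q(\chi)+tI(\bar Q)\le Q_\Gamma(\chi)+tI(Q_\Gamma)+3t .
\]
If $s>t$, then $J(\Gamma)=(1-\frac32\eta)\log n$, and Lemma \ref{lem:transfer} gives $I(Q_\Gamma)\ge R\ge I(\bar Q)$. So in either case $(s-t)I(\bar Q)\le(s-t)I(Q_\Gamma)$. Add this to the last display, divide by $s$, and use \eqref{eq:pyth}. We obtain
\[
\KL(\bar Q\,|\,\Gamma)\le\KL(Q_\Gamma\,|\,\Gamma)+3\le2\kappa+3=:K .
\]

\emph{Step 5: conclusion.} By \eqref{eq:near}, $D(\bar Q)\le2tR$. For every $\Theta$ arising from $\mathcal F_\beta$, the two parts of Lemma \ref{lem:mehler} give
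\[
\bar Q\big((\Delta\Theta)^2\big)\le10(K+1)\big(2e^{2K+1}tR\big)^\beta .
\]
Insert this and \eqref{eq:tR} into \eqref{eq:bv}. The variance term is at most $n^{-\eta}$, which is $o(\theta_n^\beta)$ by Proposition \ref{prop:theta}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $\epsilon>0$ satisfy $\mathcal E(\mu_n)\le\epsilon^{2\beta}$. Partition $\cC$ into countably many Borel cells $A_l$, each within distance $\epsilon$ of a point $z_l$. By a Borel isomorphism, we may take $\mathcal R=[0,1]\times\{b\in\cC:\|b\|\le\epsilon\}$.

Let $U=(U_l)$ be independent uniform labels in $[0,1]$, independent of the covariates. They are almost surely distinct. Given $U$, let the response be $Y=(U_l,X-z_l)$ when $X\in A_l$. Define $\tau_U(u,b)=z_l+b$ if $u=U_l$, and $\tau_U(u,b)=b$ if $u$ is not a label. Then $\tau_U(Y)=X$. For a bounded $f$ with $|\Delta f(x,y)|\le\|x-y\|^\beta$, the choice $\Psi=f\circ\tau_U$ gives a member of $\mathcal F_\beta$ with $\Theta=f$.

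Given $\mathcal G=\sigma(U,X_0,\ldots,X_n)$, draw $Y'$ from $\mu_n(\cdot\,|\,X_0)$, and put $X'=\tau_U(Y')$. Averaging the risk bound over $U$ gives
\begin{equation}\label{eq:bias}
\E\big[f(X_0)-\E[f(X')\,|\,\mathcal G]\big]^2\le\epsilon^{2\beta}
\end{equation}
for every such $f$.

Given the covariates, $Y'$ is independent of the labels of the cells that contain none of $X_1,\ldots,X_n$. Almost surely its first coordinate equals none of these labels. Hence $\|X'-Z\|\le\epsilon$, where $Z$ is either $0$ or the point $z_l$ of a cell containing one of $X_1,\ldots,X_n$. Given $X_1,\ldots,X_n$, which are independent of $X_0$, the element $Z$ takes at most $n+1$ values. So the mutual information of $X_0$ and $Z$ is at most $\log(n+1)$.

Let $\xi\in T$ and $s>0$. Apply \eqref{eq:bias} to $\frac12s^{-\beta}\cos(s\xi)$ and $\frac12s^{-\beta}\sin(s\xi)$. This gives
\[
\E\big|1-\E[e^{is\xi(X'-X_0)}\,|\,\mathcal G]\big|^2\le8(s\epsilon)^{2\beta}.
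\]
Take real parts. Replacing $X'$ by $Z$ changes the cosine by at most $2(s\epsilon)^\beta$, so
\[
\E[1-\cos(s\,\xi(X_0-Z))]\le5(s\epsilon)^\beta .
\]
The identity $\log(1+u^2)=2\int_0^\infty(1-\cos ur)e^{-r}r^{-1}dr$ now yields
\[
\E\log\big(1+\xi(X_0-Z)^2/\epsilon^2\big)\le10\int_0^\infty r^{\beta-1}e^{-r}dr\le10/\beta .
\]
Compare with the Cauchy density of scale $\epsilon$ centered at $\xi(Z)$. The conditional entropy of $\xi(X_0)$ given $Z$ is then at most $\log(\pi\epsilon)+10/\beta$. Lemma \ref{lem:entropy} gives
\[
\theta(\log(n+1)+\kappa)\le\tfrac\pi2e^{20/\beta}\epsilon^2 .
\]
By Proposition \ref{prop:theta}(a), the left side is at least $\frac14e^{-2\kappa}\theta(\log n)$. Taking $\beta$th powers, we get $\epsilon^{2\beta}\ge e^{-23-2\kappa}\theta(\log n)^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Define an operator $L$ on $\cH$ by $\langle L\xi,\zeta\rangle=\E[\zeta(X_0)\sum_iW_i\xi(X_i)]$. Let $(e_j)$ and $(e_j')$ be orthonormal systems of size $r$. Conditioning on $X_0$ and bounding a maximum of Gaussian variables, we get
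\[
\sum_{j\le r}\langle Le_j,e_j'\rangle\le A\,\E\max_{1\le i\le n}\Big|\sum_{j\le r}e_j'(X_0)e_j(X_i)\Big|\le A\sqrt{2r\log(2n)} .
\]
So $L$ is compact, and its $m$th singular value is at most $1/2$. Write $L=L_1+L_2$, where $L_1$ has rank at most $m$ and $\|L_2\|\le1/2$. Let $F$ be the range of $(\Id-L_2)^{-1}L_1$. The identity
\[
\xi-(\Id-L_2)^{-1}L_1\xi=(\Id-L_2)^{-1}(\xi-L\xi)
\]
shows that $\dist(\xi,F)\le2\|\xi-L\xi\|_{\cH}$. Finally, $(\xi-L\xi)(X_0)$ is the orthogonal projection of $\xi(X_0)-\sum_iW_i\xi(X_i)$ on $\{\zeta(X_0):\zeta\in\cH\}$, and projection does not increase the norm.
\end{proof}

\subsection{Results required to prove Theorem \ref{thm:low}}\label{sub:low}

Let $\Ent$ denote differential entropy. We use the geometric Brascamp--Lieb inequality of Ball (1989), in the entropy form of Carlen and Cordero-Erausquin (2009). If $u_i\in\mathbb R^m$ are unit vectors, $c_i>0$ and $\sum_ic_i\,u_i\otimes u_i=\Id$, then
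\begin{equation}\label{eq:BL}
\Ent(V)\le\sum_ic_i\,\Ent(\langle u_i,V\rangle)
\end{equation}
for every random vector $V$ with finite entropy and finite second moment.

\begin{lemma}\label{lem:entropy}
Assume \ref{B1} and \ref{B2}. Let $X\sim P$, and let $Z$ be a random element of $\cC$ whose mutual information with $X$ is at most $R-\kappa$. If $\Ent(\xi(X)\,|\,Z)\le\frac12\log(2\pi v)$ for all $\xi\in T$, then $\theta(R)\le v$.
\end{lemma}

\begin{proof}
Let $0<a<\theta(R)$. Take a finite $\epsilon$-net $T_0$ of $T$ in $\cH$, where $(\sqrt a+\epsilon)^2<\theta(R)$. Let $F$ be its span and $m=\dim F$. Let $S$ maximize $\log\det S$ over operators on $F$ with $0\prec S\preceq\Id$ and $\langle S\xi,\xi\rangle\le a$ for $\xi\in T_0$. Extended by the identity, $S$ satisfies $\sup_T\langle S\xi,\xi\rangle<\theta(R)$. Hence
\begin{equation}\label{eq:det}
-\tfrac12\log\det S>R .
\end{equation}

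The program is convex and strictly feasible. The Karush--Kuhn--Tucker conditions give $S^{-1}=\sum_{T_0}\alpha_\xi\,\xi\otimes\xi+N$. Here $N\succeq0$, $NS=N$, $\alpha_\xi\ge0$, and $\langle S\xi,\xi\rangle=a$ whenever $\alpha_\xi>0$. Write $N=\sum_jn_j\,e_j\otimes e_j$, with orthonormal $e_j$ and $n_j>0$. Then $Se_j=e_j$, and
\[
\Id=\sum_{\alpha_\xi>0}a\alpha_\xi\,u_\xi\otimes u_\xi+\sum_jn_j\,e_j\otimes e_j,\qquad u_\xi=S^{1/2}\xi/\sqrt a .
\]
The $u_\xi$ are unit vectors. So $n_j\le1$ and $\alpha+\sum_jn_j=m$, where $\alpha=a\sum\alpha_\xi$.

Define the random vector $G$ in $F$ by $\langle\xi,G\rangle=\xi(X)$, and put $V=S^{-1/2}G$. Then $\langle u_\xi,V\rangle=\xi(X)/\sqrt a$ and $\langle e_j,V\rangle=\langle e_j,G\rangle$. Under $\gamma$, the vector $G$ is standard normal. The mean divergence from $\gamma$ of the conditional law of $X$ given $Z$ equals the mutual information plus $\kappa$. By data processing,
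\begin{equation}\label{eq:dp}
-\Ent(G\,|\,Z)+\tfrac m2\log2\pi+\tfrac12\E|G|^2\le R .
\end{equation}
In particular, $\Ent(G\,|\,Z)$ is finite. Apply \eqref{eq:BL} to $V$ conditionally on $Z$. Use the hypothesis for the directions $u_\xi$, and the bound $\Ent(\langle e_j,G\rangle\,|\,Z)\le\frac12\log2\pi+\frac12\E\langle e_j,G\rangle^2$ for the others. This gives
\[
\Ent(G\,|\,Z)-\tfrac12\log\det S\le\tfrac m2\log2\pi+\tfrac\alpha2\log(v/a)+\tfrac12\E|G|^2 .
\]
With \eqref{eq:det} and \eqref{eq:dp}, we obtain $\alpha\log(v/a)>0$. Hence $v>a$, and we let $a$ increase to $\theta(R)$.
\end{proof}

\subsection{Results required to prove Theorem \ref{thm:up}}\label{sub:up}

We assume \ref{A2}, \ref{B1} and \ref{B2} in this subsection. Take finitely many orthonormal $g_j\in\cH$ and numbers $0<\rho_j<1$. The \emph{Mehler measure} $\Gamma$ has the density
\begin{equation}\label{eq:mehler}
p_\Gamma(x,y)=\prod_j\frac1{\sqrt{1-\rho_j^2}}\exp\Big\{\frac{\rho_j(g_j(x)^2+g_j(y)^2)}{2(1+\rho_j)}-\frac{\rho_j(g_j(x)-g_j(y))^2}{2(1-\rho_j^2)}\Big\}
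\end{equation}
with respect to $\gamma\otimes\gamma$. It is a symmetric centered Gaussian measure with marginals $\gamma$. Under it, $g_j(x)$ and $g_j(y)$ have correlation $\rho_j$, and the remaining components are independent. Therefore
\begin{equation}\label{eq:DGamma}
D(\Gamma):=\sup_{\xi\in T}\Gamma((\Delta\xi)^2)=2\sup_{\xi\in T}\Big(\langle\xi,\xi\rangle-\sum_j\rho_j\langle\xi,g_j\rangle^2\Big)>0 .
\end{equation}

Put $J=J(\Gamma)=-\frac12\sum_j\log(1-\rho_j^2)$. Under $\Gamma$, we have $\log p_\Gamma-J=\sum_j\rho_j(A_j^2-B_j^2)/2$. Here $A_j$ and $B_j$ are the standardized sum and difference of $g_j(x)$ and $g_j(y)$, and they are independent standard normal variables. So for $|s|\le1$,
\begin{equation}\label{eq:mgf}
\Gamma\big(e^{s(\log p_\Gamma-J)}\big)=\prod_j(1-s^2\rho_j^2)^{-1/2}\le e^{s^2J}.
\end{equation}
For a coupling $Q\ll P\otimes P$, factoring the density $dQ/d\Gamma$ gives
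\begin{equation}\label{eq:KLid}
\KL(Q\,|\,\Gamma)=I(Q)+2\kappa-Q(\log p_\Gamma).
\end{equation}

\begin{lemma}\label{lem:mehler}
Let $\Gamma$ be a Mehler measure and $Q$ a coupling with $\KL(Q\,|\,\Gamma)\le K$.
\begin{enumerate}[label=(\alph*)]
\item $D(\Gamma)\le e^{2K+1}D(Q)$.
\item If $0<\beta\le1$ and $|\Delta f(x,y)|\le\|x-y\|^\beta$, then $Q((\Delta f)^2)\le10(K+1)D(\Gamma)^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\Gamma$, the variable $\Delta\xi$ is normal with some variance $v_\xi$, which we may suppose positive. Put $\lambda=e^{2K+1}$, and apply \eqref{eq:DV} to $g=-\lambda(\Delta\xi)^2/(2v_\xi)$. This gives $\lambda Q((\Delta\xi)^2)/v_\xi\ge\log(1+\lambda)-2K\ge1$.

(b) Let $v=D(\Gamma)$, and first let $\beta=1$. Under $\Gamma$, the Gaussian elements $\sigma=x+y$ and $z=x-y$ are independent. For fixed $\sigma$,
\[
\Delta f=f\big((\sigma+z)/2\big)-f\big((\sigma-z)/2\big)
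\]
is an odd, $1$-Lipschitz function of $z$. So it has mean zero, and it is $\sqrt v$-Lipschitz for the Cameron--Martin norm of $z$. Gaussian concentration (Ledoux, 2001) gives $\Gamma(e^{s\Delta f})\le e^{s^2v/2}$ for all $s$. Hence $\Gamma(e^{(\Delta f)^2/(4v)})\le\sqrt2$, and \eqref{eq:DV} yields $Q((\Delta f)^2)\le4(K+1)v$.

For $\beta<1$, put $\tilde f(x)=\inf_z\{f(z)+v^{(\beta-1)/2}\|x-z\|\}$. This function is $v^{(\beta-1)/2}$-Lipschitz, and $0\le f-\tilde f\le v^{\beta/2}$. So $Q((\Delta f)^2)\le8(K+1)v^\beta+2v^\beta$.
\end{proof}

The next lemma changes the marginals of a Mehler measure from $\gamma$ to $P$, and then truncates the density. The lost mass is restored by a product measure, as in the rounding procedure of Altschuler et al.\ (2017).

\begin{lemma}\label{lem:transfer}
For all large $n$, and every Mehler measure $\Gamma$ with $J(\Gamma)\le(1-\frac32\eta)\log n$, there are a coupling $Q_\Gamma$ and a coupling $Q\in\mathcal Q_n$ such that
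\begin{gather*}
\KL(Q_\Gamma\,|\,\Gamma)\le2\kappa,\qquad |I(Q_\Gamma)-J(\Gamma)|\le C\sqrt{\log n},\\
I(Q)\le I(Q_\Gamma)+Cn^{-c},\qquad Q((\Delta\xi)^2)\le Q_\Gamma((\Delta\xi)^2)+Cn^{-c}\quad(\xi\in T).
\end{gather*}
The constants do not depend on $\Gamma$.
\end{lemma}

\begin{proof}
Let $Z_j=\sqrt{\rho_j}\,g_j(X)+\sqrt{1-\rho_j}\,N_j$, with independent standard normal $N_j$. Given $Z=(Z_j)$, draw $X'$ independently from the conditional law of $X$. If $X\sim\gamma$, then $(X,X')$ has law $\Gamma$. Let $Q_\Gamma$ be the law obtained when $X\sim P$. It is a coupling.

Put $\bar w(Z)=\E_\gamma[w(X)\,|\,Z]$. The law of $(X,Z,X')$ under $P$ has the density $w(X)w(X')/\bar w(Z)$ with respect to its law under $\gamma$. By data processing,
\[
\KL(Q_\Gamma\,|\,\Gamma)\le2\kappa-\E_\gamma[\bar w\log\bar w]\le2\kappa .
\]
Use \eqref{eq:DV} and \eqref{eq:mgf} with $s=\pm(\log n)^{-1/2}$. This gives $|Q_\Gamma(\log p_\Gamma)-J|\le(2\kappa+1)\sqrt{\log n}$. The second assertion now follows from \eqref{eq:KLid}.

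Let $\Lambda=n^{\eta^2/256}$, and let $A$ be the event
\[
w(X)\le\Lambda,\quad w(X')\le\Lambda,\quad\bar w(Z)\ge1/\Lambda,\quad p_\Gamma(X,X')\le M/(2\Lambda).
\]
For large $n$, $\log(M/(2\Lambda))-J\ge\frac\eta4\log n$. So \eqref{eq:mgf} with $s=\eta/8$ gives $\Gamma(p_\Gamma>M/(2\Lambda))\le\Lambda^{-4}$. Where the first three conditions hold, the density of the triple is at most $\Lambda^3$. Hence, under $P$ and by \ref{B2},
\[
\mathbb P(A^c)\le2P(w>\Lambda)+2/\Lambda\le Cn^{-c}.
\]

Put $Q'=(1-2/M)\,\mathbb P[A,\ (X,X')\in\cdot\,]$. This measure is symmetric, $Q'\le Q_\Gamma$, and its density $q'$ with respect to $P\otimes P$ is at most $M/2$. Write its marginal as $P-r$. Then $0\le r\le P$, and the mass $\zeta$ of $r$ lies in $[2/M,Cn^{-c}]$. Therefore $Q=Q'+(r\otimes r)/\zeta$ belongs to $\mathcal Q_n$. The added measure gives $\|x-y\|^2$ an integral at most $4\int\|x\|^2dr\le C\sqrt\zeta$. This proves the last assertion.

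Finally, let $\psi(u)=u\log u$, and let $q_\Gamma$ be the density of $Q_\Gamma$. The following integrals are with respect to $P\otimes P$. Since $\psi'\le1+\log M$ on $(0,M]$, we have $I(Q)\le\int\psi(q')+\zeta(1+\log M)$. Superadditivity of $\psi$ and Jensen's inequality give
\[
I(Q_\Gamma)\ge\int\psi(q')+\int\psi(q_\Gamma-q')\ge\int\psi(q')+\zeta\log\zeta .
\]
So $I(Q)\le I(Q_\Gamma)+\zeta(1+2\log M)$.
\end{proof}

\begin{lemma}\label{lem:sample}
For all large $n$ and every $Q\in\mathcal Q_n$, there is a matrix $W\in\mathcal W_n$, depending on $X_0,\ldots,X_n$, such that
\[
\E(D(W)-D(Q))_++\E(I(W)-I(Q))_+\le Cn^{-c}.
\]
The constants do not depend on $Q$.
\end{lemma}

\begin{proof}
Let $q\le M$ be a symmetric density of $Q$. Put $q_{ij}=q(X_i,X_j)$, $r_i=n^{-1}\sum_{j\ne i}q_{ij}$ and $u=k_n^{-1/3}$. Given $X_i$, the variable $k_nr_i$ is a sum of independent terms in $[0,1]$, and its mean is $k_n$. By Chernoff's bound, $\max_i|r_i-1|\le u$ except with probability at most $2(n+1)\exp(-k_n^{1/3}/3)$. On the exceptional event, take $W=W^\circ$. Its contribution is negligible by the Cauchy--Schwarz inequality.

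Otherwise the numbers $s_i=1-(1-4u)r_i$ lie in $[3u,5u]$. For $i\ne j$, put
\[
W_{ij}=\frac{(1-4u)q_{ij}}n+\frac1{n-1}\Big(s_i+s_j-\frac1n\sum_{l=0}^ns_l\Big).
\]
This matrix is symmetric with unit row sums. For large $n$, we have $nW_{ij}=(1-4u)q_{ij}+4uy_{ij}$ with $y_{ij}\in[0,2]$. So $W\in\mathcal W_n$ and $nW_{ij}\le q_{ij}+8u$. By convexity, also $\psi(nW_{ij})\le\psi(q_{ij})+8u$.

Let $\mathbb U(g)$ be the average of $g(X_i,X_j)$ over $i\ne j$. It remains to bound
\[
E_1=\E|\mathbb U(\psi(q))-I(Q)|,\qquad E_2=\E\sup_{\xi\in T}\big|\mathbb U(q\,(\Delta\xi)^2)-Q((\Delta\xi)^2)\big| .
\]
Following Hoeffding (1963), $\mathbb U$ is an average of sample means over $m=\lfloor(n+1)/2\rfloor$ independent pairs $(V_l,V_l')$ with law $P\otimes P$. By convexity, it suffices to consider one such mean. Since $\psi(q)^2\le1+Mq\log^2M$, we get $E_1^2\le(1+M\log^2M)/m\le Cn^{-c}$.

For $E_2$, put $b_l=q(V_l,V_l')\|V_l-V_l'\|$, and let $\varepsilon_l$ be independent random signs. The quantity $q(V_l,V_l')\,\xi(V_l-V_l')^2$ is a $2$-Lipschitz function of $b_l\,\xi(V_l-V_l')$ that vanishes at zero. Symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) give
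\[
E_2\le\frac8m\,\E\Big\|\sum_l\varepsilon_lb_l(V_l-V_l')\Big\|\le\frac{16}m\,\E\Big\|\sum_l\varepsilon_lb_lV_l\Big\| .
\]
Let $\Lambda=k_n^{1/6}$ and $b_l'=b_l\,\mathbb I(\|V_l-V_l'\|\le\Lambda,\ w(V_l)\le\Lambda)$. Since $Q$ has marginals $P$, the Cauchy--Schwarz inequality under $Q$ gives $\E[(b_l-b_l')\|V_l\|]\le C\Lambda^{-c}$.

Let $B_l$ be conditionally independent Bernoulli variables with means $b_l'/(M\Lambda)\le1$. By Jensen's inequality,
\[
\E\Big\|\sum_l\varepsilon_lb_l'V_l\Big\|\le M\Lambda\,\E\Big\|\sum_l\varepsilon_lB_lV_l\Big\| .
\]
The measure $\mathbb P[B_l=1,\ V_l\in\cdot\,]$ is at most $(\Lambda/M)\gamma$, and $\Lambda\le M$. We may redefine $(B_l,V_l)$ on part of the event $\{B_l=0\}$ so that this measure equals $(\Lambda/M)\gamma$. This adds terms to a sum with random signs, so it does not decrease the expected norm. The new sum consists of a binomial number of independent elements with law $\gamma$. Its expected norm is therefore at most $(m\Lambda/M)^{1/2}\int\|x\|\,d\gamma$. Altogether,
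\[
E_2\le C\Lambda^{-c}+C(M\Lambda^3/m)^{1/2}\le Cn^{-c}.\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Adcock, B., Griebel, M. and Maier, G. (2024). The sample complexity of learning Lipschitz operators with respect to Gaussian measures. arXiv:2410.23440.
\item Adcock, B., Maier, G. and Parhi, R. (2025). Towards sharp minimax risk bounds for operator learning. arXiv:2512.17805.
\item Altschuler, J., Weed, J. and Rigollet, P. (2017). Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. \emph{Advances in Neural Information Processing Systems}, 30.
\item Ball, K. (1989). Volumes of sections of cubes and related problems. \emph{Lecture Notes in Mathematics}, 1376:251--260.
\item Blanchard, M. (2022). Universal online learning: An optimistically universal learning rule. \emph{Proceedings of the 35th Conference on Learning Theory}.
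\item Carlen, E. A. and Cordero-Erausquin, D. (2009). Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geometric and Functional Analysis}, 19:373--405.
\item C\'erou, F. and Guyader, A. (2006). Nearest neighbor classification in infinite dimension. \emph{ESAIM: Probability and Statistics}, 10:340--355.
\item Chagny, G. and Roche, A. (2016). Adaptive estimation in the functional nonparametric regression model. \emph{Journal of Multivariate Analysis}, 146:105--118.
\item Chowdhury, J. and Chaudhuri, P. (2020). Convergence rates for kernel regression in infinite dimensional spaces. \emph{Annals of the Institute of Statistical Mathematics}, 72:471--509. arXiv:1610.09957.
\item Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{The Annals of Probability}, 3:146--158.
\item Cuturi, M. (2013). Sinkhorn distances: Lightspeed computation of optimal transport. \emph{Advances in Neural Information Processing Systems}, 26.
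\item Ferraty, F. and Vieu, P. (2006). \emph{Nonparametric Functional Data Analysis}. Springer.
\item Gy\"orfi, L., Pestov, V. G., Walk, H. and Weiss, R. (2026). On $k$-nearest-neighbor regression in metric spaces. arXiv:2610.41896.
\item Gy\"orfi, L. and Weiss, R. (2021). Universal consistency and rates of convergence of multiclass prototype algorithms in metric spaces. \emph{Journal of Machine Learning Research}, 22(151).
\item Hanneke, S., Kontorovich, A., Sabato, S. and Weiss, R. (2021). Universal Bayes consistency in metric spaces. \emph{The Annals of Statistics}, 49:2129--2150.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30.
\item Landa, B., Coifman, R. R. and Kluger, Y. (2021). Doubly stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. \emph{SIAM Journal on Mathematics of Data Science}, 3:388--413.
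\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Li, W. V. and Shao, Q.-M. (2001). Gaussian processes: Inequalities, small ball probabilities and applications. \emph{Handbook of Statistics}, 19:533--597.
\item Liu, Y. (2026). Sharp minimax rates for learning Lipschitz operators under product measures. arXiv:2612.00555.
\item Mas, A. (2012). Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electronic Journal of Statistics}, 6:1745--1778.
\item Meister, A. (2016). Optimal classification and nonparametric regression for functional data. \emph{Bernoulli}, 22:1729--1744.
\item Milanfar, P. (2013). Symmetrizing smoothing filters. \emph{SIAM Journal on Imaging Sciences}, 6:263--284.
\item Paty, F.-P. and Cuturi, M. (2019). Subspace robust Wasserstein distances. \emph{Proceedings of the 36th International Conference on Machine Learning}.
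\item Pinkus, A. (1985). \emph{$n$-Widths in Approximation Theory}. Springer.
\item Preiss, D., Riss, E. and Ti\v{s}er, J. (2021). A set of positive Gaussian measure with uniformly zero density everywhere. \emph{Journal of the European Mathematical Society}, 23:2439--2466.
\item Selk, L. and Gertheiss, J. (2021). Nonparametric regression and classification with functional, categorical, and mixed covariates. arXiv:2111.03115.
\item Shang, H. L. (2020). Bayesian bandwidth estimation and semi-metric selection for a functional partial linear model with unknown error density. arXiv:2002.10038.
\item Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{The Annals of Mathematical Statistics}, 35:876--879.
\item Stone, C. J. (1977). Consistent nonparametric regression. \emph{The Annals of Statistics}, 5:595--620.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{The Annals of Statistics}, 10:1040--1053.
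\item Vyb\'iral, J. (2008). Widths of embeddings in function spaces. \emph{Journal of Complexity}, 24:545--570.
\end{list}

\end{document}
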